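\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\D{\mathbb{D}}
\def\cP{\mathcal{P}}
\def\cW{\mathcal{W}}

\begin{document}

\title{A regularization lemma without non-degeneracy\\ and convergence in total variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bally, Caramellino and Poly upgraded weak convergence towards a non-degenerate Wiener functional to convergence in total variation, at the cost of an additional distance between Malliavin determinants. We ask whether this term can be removed. For general smooth functionals it cannot, even when the limit is Gaussian. For finite sums of Wiener chaoses it can: we prove a regularization lemma in which the Malliavin matrix does not appear, and deduce estimates whose exponents do not depend on the degree. Any two real Gaussian polynomials of degree at most $m$ satisfy $d_{TV}\le C_{m,\varepsilon}\,d^{1-\varepsilon}$, where $d$ is the Kolmogorov distance or the uniform distance between characteristic functions. For a polynomial vector and a non-degenerate limit we obtain $d_{TV}\le C d_k^{1/(k+1)-\varepsilon}$, where $d_k$ is the smooth Wasserstein distance of order $k$. Both exponents are optimal.
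\end{abstract}

\tableofcontents

\section{Introduction}

Since Malliavin's work, regularity of laws on the Wiener space has been obtained by integrating by parts, and this requires lower bounds for the Malliavin matrix $\sigma_G$. In a limit theorem such bounds are often available for the limit and out of reach for the approximating sequence. Bally, Caramellino and Poly \cite{BCP} addressed this difficulty with the regularization lemma
\begin{equation}\label{I1}
|\E f(G)-\E (f*\phi_\delta)(G)|\le C\|f\|_\infty\Big(\P(\det\sigma_G\le\eta)+\frac{\delta^q}{\eta^{2q}}\Big),
\end{equation}
where $\phi_\delta$ is a super kernel at scale $\delta$. They deduced that, if $F$ and $G$ are smooth and only $F$ is non-degenerate, then
\begin{equation}\label{I2}
d_{TV}(F,G)\le C\big(d(F,G)+d_p(\det\sigma_F,\det\sigma_G)\big)^{1-\varepsilon}.
\end{equation}
Here $d$ is a smooth Wasserstein distance $d_k$, or the uniform distance $d_{CF}$ between characteristic functions. The second term in (\ref{I2}) is not determined by the laws of $F$ and $G$, and one would like to delete it. This is the question studied here.

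\medskip

In the whole space $\D^\infty$ the answer is negative. We construct a sequence which is bounded in every Sobolev norm and converges in law to a Gaussian variable, but does not converge in total variation (Proposition \ref{kupka}). So the class of functionals has to be restricted. We work with $\cP_m$, the sum of the Wiener chaoses of order at most $m$.

Our main result (Theorem \ref{RL}) is that, for \emph{every} $G\in\cP_m^d$ and every $\delta$, there is a union $A$ of cubes of side $\delta$ in $\R^d$ such that
\begin{equation}\label{I3}
|\E f(G)-\E (f*\phi_\delta)(G)|\le C\|f\|_\infty\big(\P(G\in A)+\delta^q\big),\qquad |A|\le C\delta^{1-\varepsilon}.
\end{equation}
The constant depends on $G$ only through $m$, $d$ and a bound for $\|G\|_2$. In contrast with (\ref{I1}), the exceptional set lies in the state space, so weak convergence is enough to estimate its probability.

\medskip

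Let us describe the consequences informally. Let $G\in\cP_m$ be real valued, and let $F$ be either non-degenerate or an arbitrary element of $\cP_m$. Then (Theorem \ref{scalar})
\begin{equation}\label{I4}
d_{TV}(F,G)\le C\,d_{CF}(F,G)^{1-\varepsilon},\qquad d_{TV}(F,G)\le C\,d_{Kol}(F,G)^{1-\varepsilon}.
\end{equation}
The first inequality is (\ref{I2}) with the same exponent and without the Malliavin determinants. When $F\in\cP_m$ there is no hypothesis at all, and $C$ depends on $m$ and $\varepsilon$ only. Both distances are dominated by $d_{TV}$, so the exponent cannot exceed $1$. For the Kolmogorov distance the $\varepsilon$ is needed already when $m=2$ (Proposition \ref{eps}).

In any dimension, if $G\in\cP_m^d$ and $F$ has a bounded density of bounded variation, then (Theorem \ref{vector})
\begin{equation}\label{I5}
d_{TV}(F,G)\le C\,d_k(F,G)^{\frac1{k+1}-\varepsilon}.
\end{equation}
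One might expect the exponent $1-\varepsilon$ here too when the density of $F$ is smooth enough. This is false: whatever finite smoothness is assumed, no exponent larger than $1/(k+1)$ is valid for all degrees (Proposition \ref{sharp}).

\medskip

Total variation estimates on $\cP_m$ go back to Nourdin and Poly \cite{NP}, who obtained the power $1/(2m+1)$ of $d_1$. This was raised to $1/(m+1)$, see \cite{BKZ}. For vectors, after \cite{NNP,BKZ}, Kosov and Zhukova \cite{KZ1} reached every power below $1/(2d(m-1)+1)$, under lower bounds for $\E\det\sigma_F$ and $\E\det\sigma_G$; see also \cite{KZ2} for log-concave measures. These exponents tend to zero as $m$ grows, which is unavoidable for $d_1$ when both laws may have unbounded densities. In another direction, Herry, Malicet and Poly \cite{HMP} proved that non-degeneracy is automatic along normal convergence in a fixed chaos, and observed that this fails for sums of chaoses. To our knowledge, (\ref{I4}) and (\ref{I5}) are the first estimates valid on all of $\cP_m$ with exponents independent of $m$.

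The proof has two ingredients. A structure theorem of Kane \cite{K1,K2} writes $G$, up to a small error, as $h(Q)$, where $Q$ is an almost non-degenerate vector of bounded dimension and $h$ is a polynomial. We then locate the singularities created by $h$ with an o-minimal argument, in the spirit of Yomdin's quantitative Sard theorem \cite{Y} and of the parametrization lemma in \cite{PW}. The dimension of $Q$ is very large, and the point is that it enters the constants but never the exponents.

The constants are not explicit, and (\ref{I4}) is proved for $d=1$ only. We do not know the best exponent in (\ref{I5}) when $F$ is exactly Gaussian.

\section{Framework}

We work on the Wiener space generated by countably many independent standard normal variables, with the usual Malliavin calculus \cite{N}. We write $D$ for the derivative, $D^*$ for the divergence, $\|\cdot\|_{a,p}$ for the Sobolev norms, $\cW_j$ for the $j$th chaos and $p^{[j]}$ for the projection of $p$ on $\cW_j$. Thus $\cP_m=\bigoplus_{j\le m}\cW_j$. For a vector $F$, $\mu_F$ is its law and $\lambda_F$ is the smallest eigenvalue of $\sigma_F=(\langle DF_i,DF_j\rangle)_{i,j}$.

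We denote by $\|\cdot\|$ the total variation norm of a measure, by $|A|$ the Lebesgue measure of $A$, and by $A^t$ the $t$-neighbourhood of $A$ for the sup norm. For a kernel $\psi$ on $\R^d$ we put $\psi_\delta=\delta^{-d}\psi(\cdot/\delta)$. We fix a super kernel $\phi$, that is, a Schwartz function with integral $1$ whose other moments all vanish.

\subsection{Norms and integration by parts}

On $\cP_m$ all the norms $\|\cdot\|_{a,p}$ are equivalent to the $L^2$ norm, by hypercontractivity. Together with the Carbery--Wright inequality \cite{CW}, this gives, for non-zero $p\in\cP_m$ and all $t,L>0$,
\begin{equation}\label{CW}
\P(|p|+|Dp|>t\|p\|_2)\le C_{m,L}\,t^{-L},\qquad \P(|p|\le t\|p\|_2)\le C_m\,t^{1/m}.
\end{equation}
We need a form of (\ref{I1}) involving $\lambda_F$, because the determinant would bring the dimension into the exponents.

\begin{lemma}\label{IP}
Let $F\in(\D^\infty)^d$ and $q\ge1$. Let $\psi$ satisfy $\int(1+|y|^q)|\psi|<\infty$, $\int\psi=1$ and $\int y^\alpha\psi=0$ for $1\le|\alpha|<q$. Then, for $\delta>0$ and $0<\eta\le1$,
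\[
\|\mu_F-\mu_F*\psi_\delta\|\le C\big(\P(\lambda_F\le\eta)+(\delta/\eta)^q\big),
\]
where $C$ depends on $d,q,\psi$ and on finitely many Sobolev norms of $F$.
\end{lemma}

\textbf{Proof}. View $J=DF$ as an operator with values in $\R^d$. When it is onto, put $J^+=J^*(JJ^*)^{-1}$ and $\Pi=J^+J$. Then $|J^+|^2=\mathrm{tr}\,\sigma_F^{-1}\le d/\lambda_F$, and
\begin{align*}
dJ^+&=-J^+(dJ)J^++(1-\Pi)(dJ)^*J^{+*}J^+,\\
d\Pi&=J^+(dJ)(1-\Pi)+(1-\Pi)(dJ)^*J^{+*}.
\end{align*}
So every derivative of $J\mapsto J^+$ is bounded where $|J^+|$ is bounded. Take a smooth $\chi$ on $\R_+$ with $1_{[0,d]}\le\chi\le1_{[0,2d]}$, and set
\[
W=\chi(\eta|J^+|^2),\qquad u_i=\chi(\eta|J^+|^2/2)\,J^+e_i,
\]
both being zero when $J$ is not onto. The variables $W$ and $\sqrt\eta\,u_i$ are fixed functions of $J/\sqrt\eta$, bounded together with all their derivatives. Hence $\|W\|_{a,p}\le C\eta^{-a/2}$ and $\|u_i\|_{a,p}\le C\eta^{-(a+1)/2}$.

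If $V\in\D^\infty$ vanishes outside $\{\eta|J^+|^2\le2d\}$, then so does $D^*(Vu_i)$, by locality, and
\[
\E[\partial_if(F)V]=\E[f(F)D^*(Vu_i)].
\]
If moreover $\|V\|_{a,p}\le C\eta^{-w-a/2}$ for all $a,p$, then Meyer's inequalities give $\|D^*(Vu_i)\|_{a,p}\le C\eta^{-w-1-a/2}$. Iterating from $V=W$ we get $|\E[\partial^\alpha f(F)W]|\le C\eta^{-|\alpha|}\|f\|_\infty$. By Taylor's formula,
\[
\Big|\E\Big[W\int\big(f(F+\delta y)-f(F)\big)\psi(y)\,dy\Big]\Big|\le C(\delta/\eta)^q\|f\|_\infty .
\]
It remains to note that $W=1$ on $\{\lambda_F>\eta\}$. $\square$

\begin{remark}
The passage from $\delta/\eta^2$ to $\delta/\eta$ was obtained at first order, with the determinant, in \cite{Ko1} for $d=1$ and in \cite{KZ1} for vectors.
\end{remark}

\subsection{Non-degenerate decompositions}

We use the following result of Kane (\cite{K1}, the decomposition lemma of Section 3.2 of the arXiv version).

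\begin{lemma}[Kane]\label{kane}
Let $j\ge1$ and $c,L>0$. Let $p\in\cP_j$ depend on finitely many variables, with $\|p\|_2\le1$ and $\P(|Dp|<\epsilon)>\epsilon^L$. Then there are at most $C$ pairs of polynomials $a_i,b_i$ of degrees less than $j$, with $\deg a_i+\deg b_i=j$ and $\|a_i\|_2\|b_i\|_2\le C\epsilon^{-c}$, such that
\[
\Big\|\Big(p-\sum_i a_ib_i\Big)^{[j]}\Big\|_2\le C\epsilon^{1-c}.
\]
The constant $C$ depends on $j,c,L$ only.
\end{lemma}

For a single polynomial, the next lemma is essentially the non-singular decomposition stated in \cite{K2}. Since we need it for vectors, we derive it from Lemma \ref{kane}.

\begin{lemma}\label{dec}
Fix $m,d,N$ and $B,c>0$. There is $C$ with the following property. For $G\in\cP_m^d$ with $\|G\|_2\le B$ and $\tau\in(0,1)$, there are $1\le M\le C$, a vector $Q\in\cP_m^M$ with $\|Q\|_2\le C$, and a polynomial map $h:\R^M\to\R^d$ of degree at most $m$, such that $h(Q)\in\cP_m^d$ and
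\[
\|G-h(Q)\|_2\le C\tau^N,\qquad \P(\lambda_Q\le\tau^c)\le C\tau^N.
\]
\end{lemma}

\textbf{Proof}. Suppose that $(G_n,\tau_n)$ violates the statement with $C=n$. The choice $h=0$, with $Q$ standard normal, shows that $\tau_n\to0$. So it suffices to prove the statement, with some constant, along a subsequence. By density we may assume that each $G_n$ depends on finitely many variables. We drop the index $n$ and extract subsequences finitely many times.

A sequence is \emph{moderate} if its norm is $O(\tau^{-a})$ for some $a$. A sequence in $\cW_j$ is \emph{reducible} if it is a sum of a bounded number of terms $(ab)^{[j]}$, with $a\in\cP_i$ and $b\in\cP_{j-i}$ moderate and $1\le i<j$. Put $c_1=c/(8m+8)$. A finite family $q$ of bounded sequences in $\cW_j$ is \emph{free} if along no subsequence are there unit vectors $\theta$ and a reducible $\rho$ with $\|\theta\cdot q-\rho\|_2\le\tau^{c_1}$.

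\emph{Step 1. Every family $p=(p_1,\dots,p_r)$ of moderate sequences in $\cW_j$ can be written, along a subsequence, as $p=Aq+\rho+O(\tau^N)$, where $A$ is a moderate matrix, $q$ is free and $\rho$ has reducible components.}

Start from $A=\tau^{-a}\mathrm{Id}$ and $q=\tau^ap$. If $q$ is not free, rotate it so that $\|q_1-\rho_1\|_2\le\tau^{c_1}$ with $\rho_1$ reducible, and replace $q_1$ by $\tau^{-c_1}(q_1-\rho_1)$. This adds reducible terms to $\rho$ and multiplies the first column of $A$ by $\tau^{c_1}$. So the operator norm of $A$ stays below $\tau^{-a}$, while the product of its singular values is multiplied by $\tau^{c_1}$. After a bounded number of such operations, either $q$ is free or $A$ has a singular value smaller than $\tau^N$. In the second case we rotate again, move one column to the error term, and continue. At most $r$ columns can be removed, so the process stops.

\emph{Step 2. Given finitely many moderate sequences in $\cP_m$ and any $N$, there are, along a subsequence, free families $Q^{(i)}\subset\cW_i$, $1\le i\le m$, such that each given sequence lying in $\cP_j$ equals $h(Q)+O(\tau^N)$. Here $Q=(Q^{(1)},\dots,Q^{(m)})$, and $h$ has degree at most $j$ when the variables of $Q^{(i)}$ are given weight $i$.}

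We use induction on $m$, the case $m=0$ being trivial. Step 1, applied to the projections on $\cW_m$, gives a free family $Q^{(m)}$. Each given sequence which is not in $\cP_{m-1}$ then reads
\[
p=A\cdot Q^{(m)}+\sum_i a_ib_i+p'+O(\tau^N),
\]
with $a_i,b_i,p'$ moderate and in $\cP_{m-1}$. Apply the induction hypothesis, with a larger $N$, to all the $a_i,b_i,p'$ and to the remaining given sequences. The errors in the products are controlled by the equivalence of the $L^2$ and $L^4$ norms.

\emph{Step 3. We have $\P(\lambda_Q\le\tau^c)=O(\tau^N)$.} (If $Q$ is empty, replace it by a standard normal variable.)

Otherwise this probability exceeds $\tau^N$ along a subsequence. By (\ref{CW}), $|DQ|\le\tau^{-c_1}$ outside an event of probability $O(\tau^{N+1})$. The unit sphere has a $\tau^{c/2+c_1}$-net whose cardinality is polynomial in $1/\tau$. Hence there are unit vectors $\theta$ and a number $L$ such that
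\[
\P\big(|D(\theta\cdot Q)|\le2\tau^{4(m+1)c_1},\ |DQ|\le\tau^{-c_1}\big)\ge\tau^L .
\]
Split $\theta$ into blocks $\theta^{(i)}$, and let $j$ be the largest index with $|\theta^{(j)}|\ge\tau^{4jc_1}$. It exists for small $\tau$, and we may assume that it does not depend on $n$. On the above event, $p=\sum_{i\le j}\theta^{(i)}\cdot Q^{(i)}$ satisfies $|Dp|\le(m+2)\tau^{(4j+3)c_1}$. Lemma \ref{kane} provides a reducible $\rho$ with
\[
\|\theta^{(j)}\cdot Q^{(j)}-\rho\|_2=O(\tau^{(4j+2)c_1}).
\]
Dividing by $|\theta^{(j)}|$, we contradict the freeness of $Q^{(j)}$. $\square$

\subsection{The singular set of the law}

\emph{Definable} will mean definable in the o-minimal structure $\R_{\mathrm{an},\exp}$ \cite{DMM}. The integral of a semialgebraic function with respect to some of its variables, if it always converges absolutely, is a definable function of the other variables \cite{CLR,CM}. We also use the following standard facts \cite{vdD}. Partial derivatives and suprema of definable functions are definable. Definable families admit definable choices. A definable function on $S\subset\R^d$ is $C^1$ near almost every point of $S$. In a definable family, the number of connected components of a set and the number of monotonicity intervals of a function of one variable are bounded.

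Let $S\subset[-R,R]^d$, with $R\ge1$, and $u:S\to[-L,L]$ range over a definable family. Working on lines parallel to the axes, we obtain
\begin{equation}\label{tame}
\int_S|\partial_iu|\le CLR^{d-1},\qquad |S^t|\le|S|+CtR^{d-1}\quad(0<t\le5),
\end{equation}
where $C$ depends only on the family. For the second inequality, thicken $S$ in one coordinate direction at a time.

\begin{proposition}\label{struct}
Fix $m,d,r,N$, $B>0$ and $c\in(0,1)$. There is $C$ with the following property. Let $G\in\cP_m^d$ with $\|G\|_2\le B$, let $\tau\in(0,1)$, and put $R=\tau^{-c/(d+2)}$ and $I=[-R,R]$. Then there are $G'\in\cP_m^d$, a signed measure $\nu$, and sets $\Sigma_t\subset I^d$ increasing with $t\in(0,1]$, such that:
\begin{itemize}
\item[(a)] $\|G-G'\|_2+\|\mu_{G'}-\nu\|\le C\tau^N$;
\item[(b)] $|\Sigma_t^{5t}|\le C\tau^{-c}t$, and if $d=1$ then $\Sigma_t$ is a union of at most $C$ intervals;
\item[(c)] $\nu$ has a $C^r$ density $g$ near $I^d\setminus\Sigma_t$, and $|\partial^\beta g|\le Ct^{-d-|\beta|}$ on $I^d\setminus\Sigma_t$ for $|\beta|\le r$;
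\item[(d)] $\P(\lambda_{G'}\le t^2,\ G'\notin\Sigma_t)\le C\tau^N$.
\end{itemize}
\end{proposition}

\textbf{Proof}. Put $c_0=c/(d+2)$, $\ell=\tau^{2c_0}$ and $r'=r+d$, so that $R^d/\ell=\tau^{-c}$. Apply Lemma \ref{dec} with $c_0$ and set $G'=h(Q)$. Choose a polynomial $P$ such that
\[
\psi(y)=P(y)\prod_{i=1}^M(1-y_i^2)_+^{r'+1}
\]
satisfies the assumptions of Lemma \ref{IP} with some $q\ge N/c_0$. This is possible because the Gram matrix of the monomials is invertible. Let $\nu$ be the image under $h$ of $(1_{I^M}\mu_Q)*\psi_\ell$. Lemma \ref{IP} for $Q$, with $\eta=\tau^{c_0}$ and $\delta=\ell$, together with (\ref{CW}), gives (a).

The distribution function of $\nu$ is $\int_{I^M}V(b,s)\,\mu_Q(db)$, where
\[
V(b,s)=\int\psi_\ell(y-b)\prod_{i=1}^d1_{\{h_i(y)\le s_i\}}\,dy .
\]
This function is definable jointly in $b,s,\ell$ and the coefficients of $h$. All the objects below therefore belong to fixed definable families, whose parameters are $\ell,R,t$ and these coefficients.

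Let $U$ be the set of $s\in\R^d$ such that, for every non-empty $K\subset\{1,\dots,d\}$, the point $(s_i)_{i\in K}$ is a regular value of $(h_i)_{i\in K}$ on $[-3R,3R]^M$. It is open, and of full measure by Sard's theorem. The function $V$ is $C^{r'}$ near $I^M\times U$. To see this, use a partition of unity in $y$ and take as local coordinates those $h_i$ for which $h_i(y)=s_i$. For $s\in U$ and $0\le j\le r'$ put
\[
\Theta_j(s)=\max\big\{\ell^{|\alpha|}|\partial_b^\alpha\partial_s^\beta V(b,s)|:\ b\in I^M,\ |\beta|=j,\ |\alpha|\le r'-j\big\}.
\]
Differentiating the kernel gives $\Theta_0\le C_0$, where $C_0$ depends on $\psi$ only. For $j<r'$ we claim that
\begin{equation}\label{key}
S_j=\{s\in U\cap I^d:\ \Theta_j(s)\le C_0t^{-j},\ \Theta_{j+1}(s)>C_0t^{-j-1}\}\quad\mbox{satisfies}\quad|S_j|\le \frac{CtR^d}{\ell}.
\end{equation}
After splitting $S_j$ into boundedly many definable pieces, we may fix $i$, $|\beta|=j$, $|\alpha|\le r'-j-1$ and a definable map $b:S_j\to I^M$ such that $W=\ell^{|\alpha|}\partial_b^\alpha\partial_s^\beta V$ satisfies $|(\partial_{s_i}W)(b(s),s)|>C_0t^{-j-1}$. Put $u(s)=W(b(s),s)$. On $S_j$ we have $|u|\le C_0t^{-j}$ and $|\partial_{b_l}W|\le C_0t^{-j}/\ell$. By the chain rule, almost everywhere on $S_j$,
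\[
C_0t^{-j-1}\le|\partial_iu|+\frac{C_0t^{-j}}{\ell}\sum_{l=1}^M|\partial_ib_l| .
\]
Integrating over $S_j$ and using (\ref{tame}) proves (\ref{key}).

Next, let $T$ be the set of points $s=h(y)\in I^d$ such that $y\in I^M$ and $|\theta^*\nabla h(y)|\le t/\ell$ for some unit vector $\theta$. Choose $y=y(s)$ definably. Almost everywhere on $T$ we have $\nabla h(y(s))\nabla y(s)=\mathrm{Id}$, hence $1\le(t/\ell)|\nabla y|$. By (\ref{tame}), $|T|\le CtR^d/\ell$.

We define
\[
\Sigma_t=(I^d\setminus U)\ \cup\ T\ \cup\ \{s\in U\cap I^d:\ \Theta_j(s)>C_0t^{-j}\mbox{ for some }j\le r'\}.
\]
The last set is $\bigcup_jS_j$, so (b) follows from (\ref{key}) and (\ref{tame}). On $U$ the density of $\nu$ is $\int_{I^M}\partial_{s_1}\cdots\partial_{s_d}V(b,s)\,\mu_Q(db)$, which gives (c). Finally $\sigma_{G'}=\nabla h(Q)\,\sigma_Q\,\nabla h(Q)^*$. If $\lambda_Q>\ell^2$, $Q\in I^M$ and $G'\in I^d\setminus T$, then $\lambda_{G'}>t^2$. This gives (d), by Lemma \ref{dec} and (\ref{CW}). $\square$

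\section{Regularization Lemma}

\begin{theorem}\label{RL}
Fix $m,d,q\ge1$, $B>0$ and $\varepsilon\in(0,1)$. There is $C$ such that, for every $G\in\cP_m^d$ with $\|G\|_2\le B$ and every $\delta\in(0,1)$, one can find a finite union $A$ of cubes of the grid $\delta\mathbb Z^d$ with
\[
|A|\le C\delta^{1-\varepsilon}\qquad\mbox{and}\qquad\|\mu_G-\mu_G*\phi_\delta\|\le C\big(\P(G\in A)+\delta^q\big).
\]
\end{theorem}

\textbf{Proof}. Apply Proposition \ref{struct} with $\tau=\delta$, $c=\varepsilon/2$, $N=2q+2$ and $r\ge(q+d+1)/c$. Take $t=\delta^{1-c}$, and let $A$ be the union of the cubes of the grid which meet $\Sigma_t^{4t}$. Then $A\subset\Sigma_t^{5t}$, so $|A|\le C\delta^{1-\varepsilon}$. Write $\pi=\P(G\in A)+\delta^q$.

By (a), $\P(|G-G'|+|DG-DG'|>t/2)\le C\delta^{N-1}$. Since $|\sqrt{\lambda_G}-\sqrt{\lambda_{G'}}|\le|DG-DG'|$, property (d) gives
\[
\P(G'\in\Sigma_t^{3t})\le C\pi,\qquad\P(\lambda_G\le t^2/4)\le C\pi .
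\]
Put $\delta_1=\delta^{q+2}$. By Lemma \ref{IP} at first order, with $\eta=t^2/4\ge\delta^2/4$,
\begin{equation}\label{r1}
\|\mu_G-\mu_G*\phi_{\delta_1}\|\le C\pi .
\end{equation}

Take a smooth $0\le\chi\le1$, supported in $I^d\setminus\Sigma_t^t$, equal to $1$ on $[-R/2,R/2]^d\setminus\Sigma_t^{3t}$, and such that $|\partial^\beta\chi|\le Ct^{-|\beta|}$. By (a) and (\ref{CW}), $\|(1-\chi)\nu\|\le C\pi$. By (c) and Taylor's formula, for $\delta'\le\delta$,
\[
\|\chi g-(\chi g)*\phi_{\delta'}\|_{L^1}\le C\delta^rR^dt^{-d-r}\le C\delta^{cr-d-1}\le C\delta^q .
\]
Thus $\|\nu-\nu*\phi_{\delta'}\|\le C\pi$. Moreover, for $\delta'\ge\delta_1$,
\[
\|(\mu_G-\nu)*\phi_{\delta'}\|\le C\|G-G'\|_2/\delta'+C\|\mu_{G'}-\nu\|\le C\delta^q .
\]
So both $\mu_G*\phi_\delta$ and $\mu_G*\phi_{\delta_1}$ are within $C\pi$ of $\nu$. We conclude with (\ref{r1}). $\square$

\medskip

In dimension one, we can use the sets $\Sigma_t$ at all scales simultaneously and dispense with the exceptional set.

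\begin{proposition}\label{pp}
Fix $m$ and $\varepsilon\in(0,1)$. There is $C$ such that, for every non-constant $G\in\cP_m$ and every $\tau\in(0,1)$, one has $\|\mu_G-p(s)ds\|\le C\tau$ for some function $p$ which is polynomial of degree at most $C$ on each of at most $C\tau^{-\varepsilon}$ intervals partitioning $\R$.
\end{proposition}

\textbf{Proof}. The statement is invariant under affine maps, so we may assume that $\E G=0$ and $\E G^2=1$. Apply Proposition \ref{struct} with $c=\varepsilon/3$, $N=m$ and $r\ge1+2/c$. By \cite{Ko2}, two elements of $\cP_m$, one of which has variance $1$, satisfy $\|\mu_G-\mu_{G'}\|\le C_m\|G-G'\|_2^{1/m}$. Hence $\|\mu_G-\nu\|\le C\tau$.

Let $t_i=2^{-i}$, and let $i_0$ be the first index with $t_{i_0}\le\tau^{m+1}$. By (b) and (\ref{CW}), the set $\Sigma_{t_{i_0}}\cup(\R\setminus I)$ has probability at most $C\tau$ under $\mu_G$. We put $p=0$ on it. Its complement is the union of
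\[
E_0=I\setminus\Sigma_1\qquad\mbox{and}\qquad E_i=\Sigma_{t_{i-1}}\setminus\Sigma_{t_i},\quad1\le i\le i_0 .
\]
Each $E_i$ consists of at most $C$ intervals, of total length at most $C\tau^{-c}t_i$. Cut it into at most $C\tau^{-2c}$ intervals of length at most $\tau^ct_i$. On each of them let $p$ be a Taylor polynomial of $g$ of degree $r-1$. By (c),
\[
\int_{E_i}|g-p|\le C\tau^{-c}t_i\cdot t_i^{-1}\tau^{cr}\le C\tau^2 .
\]
Since $i_0\le C\log(2/\tau)$, the result follows. $\square$

\subsection{Convergence in total variation distance}

We put $d_{TV}(F,G)=\|\mu_F-\mu_G\|$ and
\begin{align*}
d_k(F,G)&=\sup\{|\E f(F)-\E f(G)|:\ \|\partial^\alpha f\|_\infty\le1\mbox{ for }0\le|\alpha|\le k\},\\
d_{CF}(F,G)&=\sup_t|\E e^{itF}-\E e^{itG}|,\qquad d_{Kol}(F,G)=\sup_s|\P(F\le s)-\P(G\le s)|,
\end{align*}
the last two for real variables. Up to a constant, this $d_k$ is dominated by the one in \cite{BCP}, so our upper bounds hold for both.

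\begin{theorem}\label{vector}
Fix $m,d,k\ge1$ and $B,\varepsilon>0$. Let $F$ be a random vector in $\R^d$ whose density $p$ satisfies $\|p\|_\infty\le B$ and $\|p(\cdot+v)-p\|_{L^1}\le B|v|$ for all $v$. Then, for every $G\in\cP_m^d$ with $\|G\|_2\le B$,
\[
d_{TV}(F,G)\le C\,d_k(F,G)^{\frac1{k+1}-\varepsilon},
\]
where $C$ depends on $m,d,k,B,\varepsilon$ only.
\end{theorem}

\textbf{Proof}. We may assume that $0<d_k(F,G)<1$ and $\varepsilon<1$. Put $\delta=d_k(F,G)^{1/(k+1)}$, and let $A$ be given by Theorem \ref{RL} with $q=1$. Choose $f$ with $1_A\le f\le1_{A^\delta}$ and $|\partial^\alpha f|\le C\delta^{-|\alpha|}$. Since $|A^\delta|\le3^d|A|$,
\[
\P(G\in A)\le\E f(F)+C\delta^{-k}d_k(F,G)\le C\delta^{1-\varepsilon}.
\]
So $\|\mu_G-\mu_G*\phi_\delta\|\le C\delta^{1-\varepsilon}$. We also have $\|\mu_F-\mu_F*\phi_\delta\|\le C\delta$ and $\|(\mu_F-\mu_G)*\phi_\delta\|\le C\delta^{-k}d_k(F,G)=C\delta$. Add the three bounds. $\square$

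\begin{theorem}\label{scalar}
Fix $m\ge1$ and $\varepsilon\in(0,1)$, and let $G\in\cP_m$. Assume one of the following:
\begin{itemize}
\item[(i)] $F\in\cP_m$;
\item[(ii)] for some integer $r\ge6/\varepsilon$, $F$ has a density $p$ with $\|p\|_{C^r_b}+\E|F|^r\le B$.
\end{itemize}
Then
\[
d_{TV}(F,G)\le C\min\{d_{Kol}(F,G),\,d_{CF}(F,G)\}^{1-\varepsilon}.
\]
The constant depends only on $m$ and $\varepsilon$ in case (i), and also on $r$ and $B$ in case (ii).
\end{theorem}

\textbf{Proof}. If $F$ or $G$ is constant, then either the laws coincide or both distances are at least $1/2$. So we exclude this case, and we assume that the distance considered lies in $(0,1/2)$.

The conclusion of Proposition \ref{pp}, with $\varepsilon/2$, holds for $G$, and for $F$ in case (i). It also holds for $F$ in case (ii): use Taylor polynomials of degree $r-1$ on a mesh of step $\tau^{2/r}$ in $[-\tau^{-1/r},\tau^{-1/r}]$. Let $p_F$ and $p_G$ be the two approximations. We now use a standard argument from density estimation, see \cite{CDSS}. The line splits into at most $C\tau^{-\varepsilon/2}$ intervals $J$ on which $p_F-p_G$ has constant sign. Therefore
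\begin{align*}
d_{TV}(F,G)&\le C\tau+\sum_J\Big|\int_J(p_F-p_G)\Big|\le C\tau+\sum_J|\mu_F(J)-\mu_G(J)|\\
&\le C\tau+C\tau^{-\varepsilon/2}d_{Kol}(F,G).
\end{align*}
Taking $\tau=d_{Kol}(F,G)$ gives $d_{TV}\le Cd_{Kol}^{1-\varepsilon/2}$.

It remains to check the Esseen type bound $d_{Kol}\le Cu\log(1/u)$, where $u=d_{CF}(F,G)$. All these distances are affine invariant, so in case (i) we normalize $F$. In both cases $\P(|F|>1/u)\le Cu$, and every interval of length $u^m$ has $\mu_F$-measure at most $Cu$. Given an interval $J\subset[-1/u,1/u]$, choose trapezoidal functions $f^-\le1_J\le f^+$ whose slanted sides have width $u^m$ (with $f^-=0$ if $|J|<2u^m$). Then $\E(f^+-f^-)(F)\le Cu$ and
\[
|\widehat{f^\pm}(t)|\le C\min\{u^{-1},\,|t|^{-1},\,u^{-m}t^{-2}\}.
\]
So $\|\widehat{f^\pm}\|_{L^1}\le C\log(1/u)$, and Fourier inversion gives $|\mu_F(J)-\mu_G(J)|\le Cu\log(1/u)$. The choice $J=[-1/u,1/u]$ bounds the tail of $G$ in the same way, and the claim follows. $\square$

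\begin{remark}
If $F$ is smooth and $(\det\sigma_F)^{-1}$ has moments of all orders, then the density of $F$ is a Schwartz function. So Theorem \ref{vector} and, for $d=1$, Theorem \ref{scalar} apply to every limit $F$ allowed in (\ref{I2}). Neither of them assumes anything about $\sigma_G$.
\end{remark}

\section{Examples}

We denote by $\gamma$ the standard normal density, and we write $\widehat X(t)=\E e^{itX}$.

\subsection{General smooth functionals}

The first example shows that the extra term in (\ref{I2}) cannot be deleted in $\D^\infty$, whatever the exponent. It adapts the idea of Kupka's counterexample to Sard's theorem in infinite dimension \cite{Ku}.

\begin{proposition}\label{kupka}
There are $F\in\D^\infty$, with $\sigma_F$ bounded below by a positive constant, and a sequence $(G_n)$ bounded in every Sobolev norm, such that $G_n\to F$ for the Wasserstein distance, for $d_{Kol}$ and for $d_{CF}$, while $\inf_nd_{TV}(F,G_n)>0$. For the first two distances, $F$ can be taken standard normal.
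\end{proposition}

\textbf{Proof}. Let $\xi_0$ and $\xi_k,\xi_k'$, $k\ge1$, be independent standard normal variables. Let $\psi:\R\to[-1,1]$ be smooth and odd, with $\psi=1$ on $[1,\infty)$. Put $\epsilon_k=\psi(k^2\xi_k)$, $\epsilon_k'=\psi(k^2\xi_k')$ and $a_k=a\exp(-k^{1/3})$, where $a$ is chosen so that $\sum a_k=1$. With $r_n=\sum_{k>n}a_k$, define
\[
S=\sum_{k\ge1}a_k\epsilon_k,\qquad Y=\sum_{k\ge1}(2/5)^k\epsilon_k',\qquad S_n=\sum_{k\le n}a_k\epsilon_k+\sqrt{r_n}\,Y .
\]
Their Malliavin derivatives of each order are uniformly bounded.

If $1/2\le|u|\le1$, then $|\widehat{\epsilon_k}(u)|\le1-c$, uniformly in $k$. For large $|t|$, at least $c\log^2|t|$ indices satisfy $1/2\le a_k|t|\le1$. So $\widehat S$ decreases faster than any power. By Salem's theorem \cite{S}, $\prod_{k>k_0}\cos((2/5)^kt)\to0$ as $t\to\infty$, since $5/2$ is not a Pisot number. As $|\widehat{\epsilon_k}(u)-\cos u|\le2k^{-2}$, it follows that $\widehat Y(t)\to0$. Consequently
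\begin{equation}\label{unif}
\|\widehat{S_n}-\widehat S\|_\infty\to0 .
\end{equation}
Indeed, for $|t|\le r_n^{-1/4}$ we use $|S_n-S|\le2\sqrt{r_n}$. For $r_n^{-1/4}\le|t|\le r_n^{-3/4}$ we use $|\widehat{S_n}(t)|\le|\widehat S(t)|+r_n|t|$. For larger $|t|$ we use $|\widehat{S_n}(t)|\le|\widehat Y(\sqrt{r_n}\,t)|$.

Take a smooth $\chi$ with $1_{[-1,1]}\le\chi\le1_{[-2,2]}$, and put
\[
g(x,y)=x+\chi(x)(y-x),\qquad G=g(\xi_0,S),\qquad G_n=g(\xi_0,S_n).
\]
Then
\[
\widehat G(t)=\int e^{it(1-\chi(x))x}\,\widehat S(t\chi(x))\,\gamma(x)\,dx .
\]
The region where $\chi$ is bounded below gives a rapidly decreasing contribution. Where $\chi$ is small, so is $|\chi'|\le C\sqrt\chi$, and $\partial_xg\ge1/2$; there we integrate by parts in $x$, for fixed $S$. Thus $G$ has a smooth density. This density equals $\gamma$ outside $[-2,2]$. It is positive, because the maps $g(\cdot,y)$, $|y|\le1$, are uniformly Lipschitz from $[-2,2]$ onto itself. Hence $G$ has the law of $F=T(\xi_0)$, where $T$ is a smooth increasing diffeomorphism equal to the identity outside $[-2,2]$. In particular $F\in\D^\infty$ and $\sigma_F\ge c>0$.

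Now $G_n\to G$ uniformly, which gives convergence for the first two distances, and (\ref{unif}) gives it for $d_{CF}$. On the other hand, the event
\[
\{|\xi_0|\le1\}\cap\{|\xi_k|\ge k^{-2}\mbox{ and }|\xi_k'|\ge k^{-2}\mbox{ for all }k\}
\]
has positive probability. On it, $G_n=S_n$ belongs to a finite union of Cantor sets of Lebesgue measure zero. So $d_{TV}(F,G_n)$ is bounded below. For the last assertion, replace $G_n$ by $T^{-1}(G_n)$. $\square$

\subsection{The exponent for smooth Wasserstein distances}

\begin{proposition}\label{sharp}
Let $k\ge1$ and $\theta>1/(k+1)$. There is $m$ such that, for every $q$, one can find $G_\delta\in\cP_m$, bounded in $L^2$, and random variables $F_\delta$, with bounded moments of each order and densities bounded in $C_b^q$, for which
\[
d_{TV}(F_\delta,G_\delta)\big/d_k(F_\delta,G_\delta)^\theta\to\infty\qquad\mbox{as }\delta\to0 .
\]
\end{proposition}

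We shall place singularities of alternating signs at the points $0,\delta,\dots,(k+2)\delta$, in such a way that they cancel up to a high order when $\delta=0$. The difficulty is to do so with a degree independent of $q$.

\medskip

\textbf{Proof}. Choose an integer $a\ge2$ with $\theta(k+1+1/a)>1+1/a$. Put $J=k+2$, and take an integer $r>a(q+1)$.

\emph{Step 1. An adjustable family.} For $\beta\in\R^r$ let $Q_\beta=\xi_0+\sum_{i=1}^r\beta_i\xi_i\xi_i'$. It has an even Schwartz density $\rho_\beta$, and $\widehat{Q_\beta}(t)=e^{-t^2/2}\prod_i(1+\beta_i^2t^2)^{-1/2}$. Fix $\beta^*$ with distinct positive coordinates. We claim that
\begin{equation}\label{jet}
\beta\mapsto\big(\rho_\beta^{(2l)}(0)\big)_{0\le l<r}\quad\mbox{is a local diffeomorphism at }\beta^*.
\end{equation}
Up to non-zero factors in rows and columns, the entries of its Jacobian matrix are $\int t^{2l+2}(1+\beta_i^2t^2)^{-1}\widehat{Q_\beta}(t)\,dt$. The functions $\prod_{j\ne i}(1+\beta_j^2x)$ form a basis of the polynomials of degree less than $r$. So this matrix is equivalent to the Gram matrix of $1,t^2,\dots,t^{2r-2}$ for a positive weight, which proves (\ref{jet}).

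Write $w=-it$ and use principal powers. The classical expansion at a stationary point of order $2a$ gives, locally uniformly in $\beta$,
\begin{equation}\label{Xi}
\Xi(\beta,t):=\E e^{itQ_\beta^{2a}}=\sum_{l<r}b_l\,\rho_\beta^{(2l)}(0)\,w^{-\frac{2l+1}{2a}}+O(|t|^{-r/a}),\qquad b_l=\frac{\Gamma(\frac{2l+1}{2a})}{a\,(2l)!}.
\end{equation}

\emph{Step 2. The polynomial.} Let $P(z)=\prod_{j=0}^J(z-j)$. Choose polynomials $e$ and $v$ such that, for $0\le j\le J$,
\[
e(j)=(-1)^j\gamma(j),\qquad v(z)=j+O\big((z-j)^{2a+1}\big).
\]
Given $\Lambda=(\beta^0,\dots,\beta^J)\in(\R^r)^{J+1}$, let $\beta(z)$ be the Lagrange interpolation polynomial with $\beta(j)=\beta^j$. Let $Z$ be standard normal, and let $Y_1,Y_n$ be Gamma variables with shapes $1$ and $n$, realized as quadratic forms. These variables are independent of each other and of the $\xi_i,\xi_i'$, and $n$ is large in terms of $a$ and $r$. For $K\ge1$ and $\delta\in[0,1]$, set
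\[
G=\delta v(Z)+Ke(Z)Y_1+(KP(Z))^{2a}Y_n+Q_{\beta(Z)}^{2a}.
\]
The degree of $G$ is bounded in terms of $k$ and $a$ only, and
\[
\widehat G(t)=\int\frac{e^{-w\delta v(z)}\,\Xi(\beta(z),t)\,\gamma(z)}{(1+wKe(z))\,(1+w(KP(z))^{2a})^n}\,dz .
\]
Outside small neighbourhoods of $0,\dots,J$ the integral is $O(|t|^{-n})$. Near $j$ we use the variable $u=KP(z)$. We expand $(1+wKe)^{-1}$ in powers of $(wKe)^{-1}$, expand $\Xi$ by (\ref{Xi}), and expand $e^{-w\delta(v-j)}$ in powers of its exponent. We then expand the resulting smooth coefficients in powers of $u/K$. Apart from the factor $e^{it\delta j}$, each term is a real multiple of
\[
K^{-2-l_1-(2a+1)l_3-l_4}\;w^{-1-l_1}\;w^{-\frac{2l_2+1}{2a}}\int\frac{w^{l_3}\,u^{(2a+1)l_3+l_4}}{(1+wu^{2a})^n}\,du,\qquad l_1,l_2,l_3,l_4\ge0 .
\]
For large $n$ the integral may be extended to $\R$. It then vanishes if $l_3+l_4$ is odd, and is a real multiple of $w^{-(l_3+l_4+1)/(2a)}$ otherwise. The Taylor remainders are bounded by integrals of the same form with absolute values. Hence, for fixed $K$,
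\begin{equation}\label{exp}
\widehat G(t)=K^{-2}\sum_{j=0}^Je^{it\delta j}\sum_{l<r}A_{j,l}\,w^{-1-\frac{l+1}a}+O(|t|^{-r/a}),
\end{equation}
uniformly in $\delta$ and locally uniformly in $\Lambda$. The coefficients $A_{j,l}$ are real, polynomial in $1/K$ and $\delta$, and smooth in $\Lambda$. At $1/K=0$ only the terms with $l_1=l_3=l_4=0$ remain. Since $|P'(j)|=j!(J-j)!$, we then have
\[
A_{j,l}=(-1)^j\binom Jj\frac{b_l\,\rho_{\beta^j}^{(2l)}(0)}{J!}\int\frac{du}{(1+u^{2a})^n}.
\]
By (\ref{jet}) and the implicit function theorem, we can fix a large $K$ and choose $\Lambda=\Lambda(\delta)$ close to $\Lambda^*=(\beta^*,\dots,\beta^*)$ so that, for all $\delta\in[0,1]$, every $A_{j,l}$ equals its value at $1/K=0$, $\Lambda=\Lambda^*$. Call $G_\delta$ the resulting polynomial. Then (\ref{exp}) becomes
\begin{equation}\label{exp2}
\widehat{G_\delta}(t)=(1-e^{it\delta})^J\sum_{l<r}\alpha_l\,w^{-1-\frac{l+1}a}+O(|t|^{-r/a}),
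\end{equation}
with real $\alpha_l$ independent of $\delta$, and $\alpha_0>0$.

\emph{Step 3. The comparison law.} Let $S$ be a function with compact support in $[0,\infty)$, smooth away from $0$, and equal to $\sum_{l<r}\alpha_l\,s_+^{(l+1)/a}/\Gamma(1+\frac{l+1}a)$ near $0$. Put
\[
\Delta_\delta S=\sum_{j=0}^J(-1)^j\binom JjS(\cdot-j\delta).
\]
This function has integral zero, and its Fourier transform is the main term of (\ref{exp2}) up to a rapidly decreasing error. Therefore $\mu_{G_\delta}-\Delta_\delta S\,ds$ has a density $p_\delta$ which is bounded in $C_b^q$.

The density of $G_\delta$ is bounded below on compact sets, uniformly in $\delta$. To see this, condition on all the variables except $Y_1$, on an event where $Z$ is near $1$, so that $e(Z)<0$, and where the sum of the other three terms is large and bounded. Since $\Delta_\delta S\to0$ uniformly, with bounded support, $p_\delta$ is a probability density for small $\delta$. Let $F_\delta$ have this density. Then
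\[
d_{TV}(F_\delta,G_\delta)\ge\int_0^\delta|S|\ge c\,\delta^{1+1/a}.
\]
Let $S_k$ be the $k$th primitive of $S$ vanishing on $\R_-$. Integration by parts gives $d_k(F_\delta,G_\delta)\le\|\Delta_\delta S_k\|_{L^1}$. The function $\Delta_\delta S_k$ has bounded support. It is $O(\delta^{k+1/a})$ on $[0,2J\delta]$, and $O(\delta^{k+2}s^{1/a-2})$ for larger $s$, because $S_k^{(J)}=S''$. Hence $d_k(F_\delta,G_\delta)\le C\delta^{k+1+1/a}$, and the choice of $a$ completes the proof. $\square$

\subsection{The loss in the Kolmogorov estimate}

\begin{proposition}\label{eps}
The ratio $d_{TV}(F,G)/d_{Kol}(F,G)$ is unbounded over pairs $F,G\in\cP_2$ with different laws.
\end{proposition}

\textbf{Proof}. Take two distinct monic polynomials of degree $n$ which differ by a constant and have real roots $(\beta_i)$ and $(\beta_i')$. By Newton's identities, the power sums of the roots agree up to order $n-1$ and differ at order $n$. The same is then true of the cumulants, and hence of the moments, of $X=\sum\beta_i\xi_i^2$ and $X'=\sum\beta_i'\xi_i^2$. By Taylor's formula, the densities of $F=\xi_0+\theta X$ and $G=\xi_0+\theta X'$ differ by $c\,\theta^n\gamma^{(n)}+O(\theta^{n+1})$ in $L^1$, with $c\ne0$. As $\theta\to0$, the ratio tends to $\|\gamma^{(n)}\|_{L^1}/\|\gamma^{(n-1)}\|_\infty$. Taking Fourier transforms, we get
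\[
\|\gamma^{(n)}\|_{L^1}\ge(n/e)^{n/2},\qquad\|\gamma^{(n-1)}\|_\infty\le2^{n/2}\Gamma(n/2)\le Cn^{-1/2}(n/e)^{n/2}.
\]
So the limit is at least $\sqrt n/C$, and $n$ is arbitrary. $\square$

\end{document}
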